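\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
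\newcommand{\dz}{\partial_z}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\DH}{\Delta_{\rH}}
\newcommand{\divH}{\operatorname{div}_{\rH}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\stp}[2]{\smallskip\noindent\emph{Step #1 (#2).}}

\title[The CAO-problem for data in critical Morrey spaces]{Global well-posedness of the CAO-problem in the energy class for data in critical Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two horizontally periodic fluid layers, each governed by the viscous primitive equations and coupled by the quadratic drag law of Lions, Temam and Wang. Binz, Brandt, Hieber and Z\"ochling solved this CAO-problem globally in the strong sense for data in Besov spaces of positive smoothness. We show that every weak solution in the energy class satisfies the energy equality and is strong for positive times. It is unique if, for some $1<q\le2$, the quantity $r^{q-3}\int|v_0|^q$, taken over vertical columns of radius $r$, is small in the limit $r\to0$. This admits all data in $\rL^4$ or $\rH^{1/2}$, of any size, and all two-dimensional data of finite energy. The criterion also extends the known integrability criteria for a single layer. There, recent counterexamples show that neither the smallness nor the bound $q\le2$ can be dropped.
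\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe large-scale flows in the ocean and the atmosphere under the hydrostatic approximation. Lions, Temam and Wang \cite{LTW93,LTW95} coupled two such systems through a stress which is quadratic in the relative velocity at the interface. They constructed global weak solutions of the resulting CAO-system and left their uniqueness open.

For a single layer, Cao and Titi \cite{CT} proved global strong well-posedness for $\rH^1$-data. Uniqueness was later obtained for continuous data \cite{KPRZ}, for data with a vertical derivative in $\rL^2$ \cite{Ju}, and for small bounded perturbations of $\rL^6$-data with such a derivative \cite{LT}. Mild solutions in $\rL^\infty_\rH\rL^1_z$ were constructed in \cite{GGHHK}. For the coupled system, Binz, Brandt, Hieber and Z\"ochling \cite{BBHZ} proved global existence and uniqueness in a maximal regularity class for data in $\rB^{2/\ell}_{\ell p}$, where $1<\ell\le p<\infty$ and $\frac1p+\frac1\ell\le1$. See \cite{Bin} for the long-time behaviour and \cite{Zoe} for a compressible atmosphere.

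The theory for a single layer has recently changed. Li, Liu, Titi and Wang \cite{LLTW1} proved that two-dimensional Leray--Hopf solutions are unique, while Liao and Tan \cite{LiaoTan} showed that three-dimensional ones are not. In \cite{LLTW2}, non-uniqueness is established in every space $\rL^p_\rH\rL^q_z$ outside the range
\begin{equation}\label{eq:range}
p\ge4,\qquad \tfrac2p+\tfrac1q\le1,\qquad q>1,
\end{equation}
and uniqueness of Leray--Hopf solutions inside this range is announced for a companion paper. Together with \cite{BBHZ}, these are the results closest to ours. The announced theorem is not used below.

The purpose of this article is to prove uniqueness for the coupled system, among all weak solutions, under a condition on the scaling invariant quantity
\begin{equation}\label{eq:N}
\cN_q(v_0):=\limsup_{r\to0}\ \sup_{x}\ r^{q-3}\int_{B_r(x)}\int_I|v_0|^q\dd z\dd x' .
\end{equation}
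Here $B_r(x)$ is a horizontal disc and $I$ is the whole vertical extent of the two fluids. We require that $\cN_q(v_0)$ be small for one $q\in(1,2]$. For a suitable $q$, this quantity \emph{vanishes} on each Besov space of \cite{BBHZ}, on each space in \eqref{eq:range}, and on two-dimensional data of finite energy. For a single layer, our theorem therefore contains both uniqueness theorems of Li, Liu, Titi and Wang. It also covers three-dimensional data which lie in no space $\rL^p_\rH\rL^1_z$ with $p>2$.

No energy inequality is assumed. We prove that the energy equality always holds. For a single layer, it was known for Leray--Hopf solutions \cite{LT} and under additional regularity \cite{BI}.

Our approach has three parts. First, we subtract from $v$ a horizontal gradient which solves a viscous Burgers equation. This removes the pressure. Secondly, the vertical integral of the $q$-th power of the remainder satisfies a scalar parabolic inequality in two dimensions. A continuity argument cannot be applied to it directly, since its Morrey norm is not known to be finite near $t=0$. We compare it instead, in $\rL^1$, with solutions of a scalar conservation law built from the given solution. Thirdly, in the equation for the difference of two solutions, the term which loses a derivative is a perturbation of the viscosity by a stream function $\phi$. A maximum principle bounds $\phi$. This lets us estimate arbitrarily large multiples of the difference by one constant.

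Several tools are borrowed. Uniqueness for the Navier--Stokes equations under small Morrey norms goes back to Lemari\'e-Rieusset \cite{LR}, Jia \cite{Jia}, and Bradshaw and Tsai \cite{BT}. Removing the pressure by a gradient is the idea behind magnetization variables \cite{Ose}. We also use renormalization in the sense of DiPerna and Lions \cite{DL}, the $\rL^1$-comparison of Kru\v{z}kov \cite{Kru}, the potential estimates of Hedberg \cite{Hed} and Adams \cite{Ada}, and the classical Riccati substitution for Schr\"odinger operators. Our equation for $\phi$ is an integrated form of the equation for the vertical velocity in \cite{LiaoTan}.

The model is recalled in Section~\ref{sec:prelim} and the results are stated in Section~\ref{sec:main}. Section~\ref{sec:scalar} contains the scalar estimates, and Section~\ref{sec:energy} the energy equality. The a-priori bound is derived in Section~\ref{sec:apriori} and uniqueness in Section~\ref{sec:unique}. The corollaries are proved in Section~\ref{sec:data}.

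\section{Preliminaries}\label{sec:prelim}

We consider the system of \cite[Section~2]{BBHZ} over $G=\R^2/\mathbb Z^2$, in a notation which treats both fluids at once. Let $p_s>0$ and
\[
I^{\mathrm a}=(p_s/\mathrm e,\,p_s),\qquad I^{\mathrm o}=(-1,0),\qquad I=I^{\mathrm a}\cup I^{\mathrm o},\qquad \Omega=G\times I .
\]
The vertical variable is called $z$ in both layers; in the atmosphere it is the pressure coordinate. The interface is the upper endpoint of both intervals. We put $\nu(z)=z^2$ on $I^{\mathrm a}$ and $\nu=1$ on $I^{\mathrm o}$.

For a function $h$ on $\Omega$, let $\bar h$ be its vertical mean in each layer, and let $\int^zh$ be its integral from the lower endpoint of the layer containing $z$. By $[h]$ we denote the atmospheric minus the oceanic trace at the interface. We write $|h|_p(x)=\|h(x,\cdot)\|_{\rL^p(I)}$, so that $h\in\rL^p_\rH\rL^q_z$ means $|h|_q\in\rL^p(G)$. Functions independent of $z$ in each layer are regarded as pairs of functions on $G$. Finally, $Q=\nH\DH^{-1}\divH$ is the projection onto horizontal gradients.

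With $w(v)=-\int^z\divH v$ and
\[
\cL_v=\dt+v\cdot\nH+w(v)\dz-\DH-\dz(\nu\,\dz),
\]
the CAO-system for the horizontal velocity $v$ reads
\begin{equation}\label{eq:CAO}\tag{CAO}
\cL_vv+\nH\pi=f,\qquad \dz\pi=0,\qquad \divH\bar v=0,\qquad v(0)=v_0 .
\end{equation}
The boundary conditions are
\begin{equation}\label{eq:bc}
\dz v=0\ \text{ at the lower endpoints},\qquad -\nu\dz v^{\mathrm a}=\nu\dz v^{\mathrm o}=\tau\ \text{ at the interface},
\end{equation}
where $\tau=p_s|[v]|\,[v]$. Let $\cH=\{v\in\rL^2(\Omega;\R^2):\divH\bar v=0\}$ and $\mathfrak a(v,\varphi)=(\nH v,\nH\varphi)+(\nu\dz v,\dz\varphi)$, where $(\cdot,\cdot)$ is the $\rL^2(\Omega)$-pairing.

\begin{defn}
A \emph{weak solution} of \eqref{eq:CAO}, \eqref{eq:bc} is a function $v\in\rC_w([0,T];\cH)\cap\rL^2(0,T;\rH^1(\Omega))$ with $v(0)=v_0$ such that, in $\mathcal D'(0,T)$,
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}(v,\varphi)+\mathfrak a(v,\varphi)+(v\cdot\nH v+w(v)\dz v,\varphi)+\int_G\tau\cdot[\varphi]=(f,\varphi)
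\end{equation}
for all $\varphi\in\rC^\infty(\overline\Omega)\cap\cH$.
\end{defn}

We will often use the elementary inequalities
\begin{equation}\label{eq:aniso}
\begin{gathered}
\big\||h|_2\big\|_{\rL^4(G)}^2\le C\|h\|_{\rL^2}\|h\|_{\rH^1},\\
|h|_\infty^2\le C|h|_2(|h|_2+|\dz h|_2),\qquad |w(h)|_\infty\le C|\nabla h|_2 .
\end{gathered}
\end{equation}
The first one is Ladyzhenskaya's inequality applied to $|h|_2$. For a weak solution, they give $|v|_2\in\rL^4$ and $\tau\in\rL^{4/3}$ on $(0,T)\times G$.

The class of strong solutions is $\E(s,T)=\rH^1(s,T;\rL^2(\Omega))\cap\rL^2(s,T;\rH^2(\Omega))$. It embeds into $\rC([s,T];\rH^1)\cap\rL^4(s,T;\rL^\infty)$, and $|\nabla h|_2\in\rL^4((s,T)\times G)$ for $h\in\E(s,T)$. The only result on the CAO-system which we use is the Hilbert space case of \cite[Theorem~3.1]{BBHZ}.

\begin{thm}[\cite{BBHZ}]\label{thm:H1}
For $v_0\in\rH^1(\Omega)\cap\cH$ and $f\in\rL^2((0,T)\times\Omega)$, problem \eqref{eq:CAO}, \eqref{eq:bc} has a solution $v\in\E(0,T)$.
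\end{thm}

\section{Main result}\label{sec:main}

Recall $\cN_q$ from \eqref{eq:N}.

\begin{thm}[Global well-posedness in the energy class]\label{thm:main}
For every $q\in(1,2]$ there is $\eps_q>0$, depending only on $q$ and $p_s$, such that the following holds. Let $0<T<\infty$, $v_0\in\cH$ and $f\in\rL^2((0,T)\times\Omega)$.
\begin{enumerate}[(a)]
\item A weak solution exists. Every weak solution belongs to $\rC([0,T];\cH)$ and to $\E(\delta,T)$ for all $\delta\in(0,T)$, and for all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\frac12\|v(t)\|_{\rL^2}^2+\int_0^t\mathfrak a(v,v)+p_s\int_0^t\!\!\int_G|[v]|^3=\frac12\|v_0\|_{\rL^2}^2+\int_0^t(f,v).
\end{equation}
\item If $\cN_q(v_0)<\eps_q$ for some $q\in(1,2]$, then the weak solution $v$ is unique. Moreover, if $v_0^n\to v_0$ in $\cH$ and $f^n\to f$ in $\rL^2$, then any weak solutions with data $(v_0^n,f^n)$ converge to $v$ in $\rC([0,T];\rL^2)\cap\rL^2(0,T;\rH^1)$.
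\end{enumerate}
\end{thm}

The hypothesis in (b) concerns only the limit $r\to0$, so it allows large data.

\begin{cor}[Admissible data]\label{cor:data}
The conclusion of Theorem~\ref{thm:main}(b) holds for $v_0\in\cH$ in each of the following cases.
\begin{enumerate}[(i)]
\item $v_0\in\rL^p_\rH\rL^q_z$ with $(p,q)$ as in \eqref{eq:range}. This includes $v_0\in\rL^4(\Omega)$ and $v_0\in\rH^{1/2}(\Omega)$.
\item $4\le p<\infty$, $\frac2p+\frac1q=1$, and $|v_0|_q$ lies in a Lorentz space $\rL^{p,s}(G)$ with $s<\infty$, or is sufficiently close in $\rL^{p,\infty}(G)$ to a bounded function.
\item $v_0\in\rB^s_{\ell p}(\Omega)$ with $1<\ell<\infty$, $1\le p\le\infty$ and $s>\max\{\frac3\ell-1,\frac2\ell-\frac12,0\}$. This includes $s=\frac2\ell$, with no relation between $\ell$ and $p$.
\item $|v_0(x,z)|\le F_1(x_1,z)+F_2(x_2,z)$ with $F_1,F_2\in\rL^2$.
\end{enumerate}
\end{cor}

\begin{cor}[A single layer and sharpness]\label{cor:single}
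Theorem~\ref{thm:main} and Corollary~\ref{cor:data} also hold for the unforced primitive equations with stress-free walls, that is, for $I=I^{\mathrm o}$, $f=0$ and no interface terms. For these equations, uniqueness fails
\begin{enumerate}[(i)]
\item for a datum with $\cN_q(v_0)<\infty$ for all $q\in(1,2]$,
\item for a datum with $\cN_q(v_0)=0$ for all $q\in(2,4)$.
\end{enumerate}
\end{cor}

\begin{rem}
(i) The two counterexamples are those of \cite{LLTW2}. We do not transfer them to the coupled system, so sharpness is asserted only for a single layer. The endpoint $q=1$ is not decided here.

(ii) The theorem of \cite{BBHZ} also treats $G=\R^2$ and time-weighted forces, and for its smoother data it gives weighted maximal regularity up to $t=0$. We do not address these points. The single-layer results of \cite{Ju,GGHHK} concern other classes of data and are not contained in ours.
\end{rem}

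\section{Scalar parabolic inequalities and Morrey estimates}\label{sec:scalar}

From now on we fix $q\in(1,2]$ and put
\[
\gamma=q-1,\qquad q'=\frac q{q-1},\qquad k=\frac{q+1}{q-1}=1+\frac2\gamma\ge3 .
\]
In Sections~\ref{sec:scalar}, \ref{sec:apriori} and \ref{sec:unique}, constants $c,C>0$ depend only on $q$ and $p_s$ unless stated otherwise. Let $0<R\le\frac18$ and $0<T_0\le R^4$. The variables $r$ and $t$ range over $(0,R]$ and $(0,T_0]$.

Functions on $G$ are viewed as periodic functions on $\R^2$. For $y\ge0$ on $G$ and $h$ on $(0,T_0)\times G$, set
\[
\fm_r(y)=\sup_xr^{\gamma-2}\int_{B_r(x)}y,\qquad
\|h\|_{p;t,r}=\sup_x\Big(r^{-4}\int_{(t-r^2)_+}^t\int_{B_r(x)}|h|^p\Big)^{1/p}.
\]
The norms $\|\cdot\|_{p;t,r}$ satisfy H\"older's inequality and increase with $p$, up to a constant. Integrals over larger discs will be estimated by covering them with discs of radius $r$.

\begin{lem}\label{lem:heat}
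Let $0\le y\in\rC([0,T_0];\rL^1(G))$, let $J$ and $d,S\ge0$ be integrable, and assume
\[
\dt y-\DH y+\divH J+d\le S\ \text{ in }\mathcal D',\qquad \sup_r\fm_r(y(0))\le\eps .
\]
Define
\begin{align*}
a(t,r)&=\sup_{(t-r^2)_+\le s\le t}\fm_r(y(s))+r^{\gamma+2}\|d\|_{1;t,r},\\
\sigma(t,r)&=r^{\gamma+1}\|J\|_{1;t,r}+r^{\gamma+2}\|S\|_{1;t,r},
\end{align*}
and $\sigma^*(t)=\sup_{s\le t}\sup_r\sigma(s,r)$. Then, for $1\le j<q'$,
\begin{align}
a(t,r)&\le C\eps\min\{1,r/\sqrt t\}^\gamma+C\sum_{i\ge0,\ 2^ir\le R}2^{-i\gamma}\sigma(t,2^ir),\label{eq:heat1}\\
r^\gamma\|y\|_{j;t,r}&\le C_j\big(\eps+\sigma^*(t)\big).\label{eq:heat2}
\end{align}
\end{lem}

\begin{proof}
The Gauss kernel $\cG_s$ of $\R^2$ satisfies
\begin{equation}\label{eq:gauss}
\cG_s(x)+\rho|\nH\cG_s(x)|\le C\rho^{-2}\mathrm e^{-|x|/\rho}\qquad\text{for }\rho^2/4\le s\le2\rho^2 .
\end{equation}
In particular, $\mathrm e^{s\DH}y(0)\le C\eps s^{-\gamma/2}$ for $s\le2R^2$.

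Test the inequality with $\cG_{t+r^2-s}(x-\cdot)$ on $0\le s\le t'$, where $(t-r^2)_+\le t'\le t$. This function is at least $cr^{-2}$ on $[t-r^2,t]\times B_r(x)$. The initial term is at most $C\eps(t+r^2)^{-\gamma/2}$. Split the time integral of the terms with $J$ and $S$ into the part $t-s\le r^2$, for which we put $\rho=r$, and the parts $\rho^2/4<t-s\le\rho^2$ with $\rho=2^ir$, $i\ge1$. The latter are empty unless $\rho<2\sqrt t\le R$. By \eqref{eq:gauss}, each part contributes at most $C\rho^{-\gamma}\sigma(t,\rho)$. Multiplying by $r^\gamma$ gives \eqref{eq:heat1}.

For \eqref{eq:heat2}, Duhamel's formula and \eqref{eq:gauss} give $y(s)\le\mathrm e^{s\DH}y(0)+C\sum_\rho y_\rho(s)$ for $s\le t$. Here $\rho=2^ir<2\sqrt t$, $i\in\mathbb Z$, and
\[
y_\rho(s,x)=\int_{(s-\rho^2)_+}^s\int_{\R^2}\rho^{-2}\mathrm e^{-|x-x'|/\rho}\big(\rho^{-1}|J|+S\big)(s',x')\dd x'\dd s' .
\]
We have $y_\rho\le C\sigma^*\rho^{-\gamma}$, which suffices for $\rho\ge r$. For $\rho<r$, Fubini's theorem also gives $\|y_\rho\|_{1;t,r}\le C\sigma^*r^{-\gamma}\rho/r$. By interpolation,
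\[
\|y_\rho\|_{j;t,r}\le C\sigma^*r^{-\gamma}(\rho/r)^{q/j-\gamma},
\]
which is summable since $j<q'$. Finally, $\fm_r(\mathrm e^{s\DH}y(0))\le\eps$ and $\gamma(j-1)<1$, so
\[
\|\mathrm e^{s\DH}y(0)\|_{j;t,r}^j\le C\eps^jr^{-\gamma-2}\int_0^{r^2}s^{-\gamma(j-1)/2}\dd s\le C\eps^jr^{-\gamma j}.\qedhere
\]
\end{proof}

The next inequality is of a well-known type. We include Hedberg's argument.

\begin{lem}\label{lem:hedberg}
If $\sqrt y\in\rH^1(G)$ and $\sup_r\fm_r(y)\le K$, then
\[
\int_{B_r(x)}y^k\le CK^{k-1}\int_{B_{2r}(x)}\big(|\nH\sqrt y|^2+r^{-2}y\big).
\]
\end{lem}

\begin{proof}
Let $\psi=\chi\sqrt y$, where $\chi\in\rC_c^\infty(B_{2r}(x))$ is a standard cut-off for $B_r(x)$. The mean of $\psi$ over any disc of any radius $\rho>0$ is at most $CK^{1/2}\rho^{-\gamma/2}$. Hence
\[
\psi\le C\rho\,\mathcal M|\nH\psi|+CK^{1/2}\rho^{-\gamma/2}
\]
almost everywhere, where $\mathcal M$ is the maximal operator on $\R^2$. Optimizing in $\rho$ gives $\psi^k\le CK^{1/\gamma}\mathcal M|\nH\psi|$. Now square and use the $\rL^2$-boundedness of $\mathcal M$.
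\end{proof}

In the following proposition, no Morrey norm of $b(t)$ is assumed to be finite for $t>0$. This is what allows us to treat arbitrary weak solutions.

\begin{prop}\label{prop:comparison}
Let $c_0>0$ and $\frac12\le b\in\rC([0,T_0];\rL^1(G))$. Assume that, on $(\delta,T_0)\times G$ for every $\delta>0$, we have $b\in\rL^2_t\rH^1\cap\rH^1_t\rH^{-1}$, $A\in\rL^4$, $0\le S\in\rL^2$ and
\begin{equation}\label{eq:scalar}
\dt b-\DH b+\divH\big((A+\Gamma)b\big)+c_0\frac{|A|^{2q}}b\le S .
\end{equation}
There are $\eps_0,C>0$, depending only on $q$ and $c_0$, such that if $\eps\le\eps_0$ and
\[
\sup_r\fm_r(b(0))\le\eps,\qquad\sup_{t,r}r^{\gamma+2}\|S\|_{1;t,r}\le\eps,\qquad\|\Gamma\|_{\rL^4((0,T_0)\times G)}\le\eps,
\]
then $\sup_{t,r}\fm_r(b(t))\le C\eps$.
\end{prop}

\begin{proof}
\stp1{A conservation law}
Let $A_n,\Gamma_n,S_n$ be equal to $A,\Gamma,S$ where the respective modulus is at most $n$, and zero elsewhere. Put
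\[
V_n=c_0|A_n|^{2q}b^{-2},\qquad F_n(g)=A_n\,b^{-1}\min\{g_+,b\}^2 .
\]
Then $V_n$ is bounded, $F_n(b)=A_nb$, and $F_n$ is Lipschitz in $g$ with constant $2|A_n|$. Since $|A_n|=CV_n^{1/(2q)}b^{1/q}$, we also have
\begin{equation}\label{eq:Fn}
|F_n(g)|\le C(V_ng)^{\frac1{2q}}\,g^{1+\frac1{2q}}\qquad\text{for }g\ge0 .
\end{equation}
Fix $\delta>0$ and consider on $(\delta,T_0)$ the problem
\[
\dt g-\DH g+\divH\big(F_n(g)+\Gamma_ng\big)+V_ng=S_n,\qquad g(\delta)=\min\{b(0),n\}.
\]
Picard iteration in $\rL^\infty$ yields a bounded solution, which then lies in $\rL^2_t\rH^1\cap\rH^1_t\rH^{-1}$. Testing with its negative part shows that $g\ge0$.

\stp2{A uniform bound for $g$}
Apply Lemma~\ref{lem:heat} with initial time $\delta$ to $y=g$, $d=V_ng$, $J=F_n(g)+\Gamma_ng$ and $S_n$. Take $j=\frac{2q+1}{2q-1}\in[\frac53,q')$. By \eqref{eq:Fn} and H\"older's inequality,
\[
\|J\|_{1;t,r}\le C\|d\|_{1;t,r}^{\frac1{2q}}\|g\|_{j;t,r}^{1+\frac1{2q}}+C\eps r^{-1}\|g\|_{j;t,r}.
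\]
As $\frac{\gamma+2}{2q}+\gamma(1+\frac1{2q})=\gamma+1$, estimates \eqref{eq:heat1} and \eqref{eq:heat2} give
\[
\sigma^*\le\eps+C(\eps+\sigma^*)^{1+1/q}+C\eps(\eps+\sigma^*).
\]
For small $\eps_0$ this excludes the value $\sigma^*=2\eps$. Since $J$ and $S_n$ are bounded, $\sigma^*$ is continuous in time and starts from zero. Hence $\sigma^*<2\eps$, and $\fm_r(g(t))\le C\eps$ with $C$ independent of $n$ and $\delta$.

\stp3{Comparison}
The difference $Z=b-g$ satisfies
\[
\dt Z-\DH Z+\divH E+V_nZ\le S-S_n,\qquad|E|\le(2|A|+|\Gamma|)|Z|+E_n,
\]
where $E_n=(|A-A_n|+|\Gamma-\Gamma_n|)b$. Since $A,\Gamma,b\in\rL^4((\delta,T_0)\times G)$, we have $E_n\to0$ in $\rL^2$ there. For $\kappa>0$, define $\Psi_\kappa$ by $\Psi_\kappa(0)=0$ and $\Psi_\kappa'(s)=\min\{1,s_+/\kappa\}$. Then $\Psi_\kappa(s)\le s_+\le\Psi_\kappa(s)+\kappa$. Test with $\Psi_\kappa'(Z)$. The flux $E$ appears only on the set $\{0<Z<\kappa\}$, and Young's inequality gives
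\begin{align*}
\int_GZ(t)_+\le{}&\kappa+\int_GZ(\delta)_+\\
&+\int_\delta^t\!\!\int_G\Big(\kappa(2|A|+|\Gamma|)^2+\kappa^{-1}E_n^2+S-S_n\Big).
\end{align*}
By Step~2, $\int_{B_r(x)}b(t)\le C\eps r^{2-\gamma}+\int_GZ(t)_+$. Letting first $n\to\infty$ and then $\kappa\to0$, we find
\[
\int_{B_r(x)}b(t)\le C\eps r^{2-\gamma}+\|b(\delta)-b(0)\|_{\rL^1(G)} .
\]
The claim follows as $\delta\to0$.
\end{proof}

\section{Energy equality and regularity for positive times}\label{sec:energy}

\begin{prop}\label{prop:energy}
Every weak solution satisfies \eqref{eq:energy} and belongs to $\rC([0,T];\cH)$ and to $\E(\delta,T)$ for all $\delta>0$. Its pressure satisfies $\nH\pi\in\rL^{4/3}((0,T)\times G)\cap\rL^2((\delta,T)\times G)$. Two weak solutions which agree at a positive time agree at all later times.
\end{prop}

\begin{proof}
\stp1{The pressure}
For any smooth $\varphi$, the field $\varphi-Q\bar\varphi$ is admissible in \eqref{eq:weak}. Hence \eqref{eq:weak} holds for all smooth $\varphi$ once $f$ is replaced by $f-\nH\pi$, where
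\[
\nH\pi=Q\big(\bar f-\divH\overline{v\otimes v}+\varsigma\tau\big).
\]
Here $\varsigma=-1/|I^{\mathrm a}|$ in the atmosphere and $\varsigma=1$ in the ocean. By \eqref{eq:aniso}, $\nH\pi\in\rL^{4/3}((0,T)\times G)$. Thus $\dt v$ is the sum of an element of $\rL^2(0,T;(\rH^1)')$, an integrable function on $(0,T)\times\Omega$, and an integrable function on the interface.

\stp2{Renormalization}
Let $\beta_n(v)=n\sqrt{n^2+|v|^2}-n^2$. Then $|\beta_n'(v)|\le\min\{n,|v|\}$ and $0\le\beta_n''\le\mathrm{Id}$. Let $(\mathcal S_\kappa)$ be the Neumann heat semigroup on $\Omega$. By Step~1, $\mathcal S_\kappa v\in\mathrm W^{1,1}(0,T;\rL^2)$ and
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\beta_n(\mathcal S_\kappa v)=\big\langle\dt v,\mathcal S_\kappa\beta_n'(\mathcal S_\kappa v)\big\rangle .
\]
As $\kappa\to0$, the test function stays bounded and tends to $\beta_n'(v)$ in $\rL^2_t\rH^1$. So it converges boundedly and in measure, and so do its traces. Moreover, $\mathcal S_\kappa v(t)\to v(t)$ in $\rL^2$ for every $t$. In the limit the transport term vanishes, because $\beta_n(v)\in\rL^2_t\rH^1$ and $(v,w(v))\in\rL^2$ is divergence free and tangential. We obtain
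\[
\int_\Omega\beta_n(v)\Big|_0^t+\int_0^t\mathfrak a(v,\beta_n'(v))+\int_0^t\!\!\int_G\tau\cdot[\beta_n'(v)]=\int_0^t(f-\nH\pi,\beta_n'(v)).
\]
Let $n\to\infty$. The interface integrand lies between $0$ and its pointwise limit $p_s|[v]|^3$, so its integral converges by Fatou's lemma. The other terms converge by dominated convergence. For the pressure term we use $|\nH\pi|\,|v|_2\in\rL^1$, and its limit is zero since $\divH\bar v=0$. This proves \eqref{eq:energy}. Together with weak continuity, it gives $v\in\rC([0,T];\cH)$.

\stp3{Weak-strong uniqueness}
Let $s$ be a time with $v(s)\in\rH^1$, and let $v_*\in\E(s,T)$ be a solution with $v_*(s)=v(s)$, given by Theorem~\ref{thm:H1}. After an integration by parts, the transport term in \eqref{eq:weak} is bounded by $\int_G(|v|_\infty+|w(v)|_\infty)|v|_2|\nabla\varphi|_2$. By \eqref{eq:aniso} and density, we may therefore test the equation for $v$ with $v_*$. We also test the equation for $v_*$ with $v$ and use both energy equalities. As the drag is monotone, $u=v-v_*$ satisfies
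\begin{align*}
\frac12\|u(t)\|_{\rL^2}^2+\int_s^t\mathfrak a(u,u)&\le-\int_s^t(u\cdot\nH v_*+w(u)\dz v_*,u)\\
&\le C\int_s^t\|u\|_{\rH^1}^{3/2}\|u\|_{\rL^2}^{1/2}\big\||\nabla v_*|_2\big\|_{\rL^4(G)} .
\end{align*}
Young's and Gronwall's inequalities give $u=0$. Almost every $s$ is admissible, so $v\in\E(\delta,T)$ for all $\delta>0$. Then every $s>0$ is admissible, which proves the last assertion. The $\rL^2$-bound for $\nH\pi$ follows from the formula in Step~1.
\end{proof}

\begin{lem}\label{lem:compact}
Let $v^n$ be weak solutions with data $v_0^n\to v_0$ in $\cH$ and $f^n\to f$ in $\rL^2$. Then a subsequence converges in $\rC([0,T];\rL^2)\cap\rL^2(0,T;\rH^1)$ to a weak solution with data $(v_0,f)$.
\end{lem}

\begin{proof}
By \eqref{eq:energy} and \eqref{eq:weak}, $v^n$ is bounded in $\rL^\infty_t\rL^2\cap\rL^2_t\rH^1$ and $\dt v^n$ is bounded in $\rL^{4/3}_t(\rH^3\cap\cH)'$. So a subsequence converges to some $v$ in $\rC_w([0,T];\cH)$, strongly in $\rL^2_t\rL^2$ and weakly in $\rL^2_t\rH^1$. By \eqref{eq:aniso}, the traces converge in $\rL^2$. Hence $v$ is a weak solution and satisfies \eqref{eq:energy}.

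Let $t_n\to t$. The right-hand side of \eqref{eq:energy} for $v^n$ at $t_n$ tends to that for $v$ at $t$. Each of the three terms on the left is lower semicontinuous, so each of them converges. This gives the strong convergence.
\end{proof}

Theorem~\ref{thm:main}(a) follows from these two results and Theorem~\ref{thm:H1}, since $\rH^1\cap\cH$ is dense in $\cH$.

\section{A-priori estimates}\label{sec:apriori}

We begin by removing the pressure. Let $X=\rC([0,T_0];\rL^2(G))\cap\rL^2(0,T_0;\rH^1(G))$, which embeds into $\rL^4((0,T_0)\times G)$.

\begin{lem}\label{lem:P}
Let $v$ be a weak solution. If $T_0$ is small enough, there is $P\in X$ (one field for each layer) with $P(0)=0$ such that $m=v-P$ belongs to $\E(\delta,T_0)$ for all $\delta>0$ and
\begin{equation}\label{eq:m}
\cL_vm=f-m\cdot\nH P,\qquad P=-Q\bar m,\qquad m(0)=v_0 .
\end{equation}
\end{lem}

\begin{proof}
The solution operator of the heat equation maps $\rL^{4/3}((0,T_0)\times G)$ into $X$, uniformly in $T_0\le1$, and $\|\nH|P|^2\|_{\rL^{4/3}}\le C\|P\|_X^2$. So for small $T_0$ the contraction principle gives a solution of
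\[
\dt P-\DH P+\tfrac12\nH|P|^2=-\nH\pi,\qquad P(0)=0,
\]
with $\|P\|_X\le C\|\nH\pi\|_{\rL^{4/3}((0,T_0)\times G)}$. This $P$ is a gradient. Hence $\frac12\nH|P|^2=P\cdot\nH P$, and $Q\bar v=0$ gives $P=-Q\bar m$.

Let $\delta$ be such that $P(\delta)\in\rH^1$, and consider the linear problem
\[
\dt Y-\DH Y+P\cdot\nH Y=-\nH\pi,\qquad Y(\delta)=P(\delta).
\]
As $\|P\|_{\rL^4}$ is small and $\nH\pi\in\rL^2((\delta,T_0)\times G)$, it is uniquely solvable by contraction both in the energy space and in $\rH^1_t\rL^2\cap\rL^2_t\rH^2$. Therefore $P$ lies in the latter space. Finally, $\cL_vP=-\nH\pi+m\cdot\nH P$, which gives \eqref{eq:m}.
\end{proof}

For a vector field $M$ on $\Omega$, put $\jb M=(1+|M|^2)^{1/2}$, $\beta(M)=\jb M^q$ and
\begin{equation}\label{eq:bD}
b=\int_I\jb M^q\dd z,\qquad D=b+\int_I\jb M^{q-2}|\nabla M|^2\dd z,\qquad\Sigma=|\jb M|_\infty .
\end{equation}
Note that $1\le b\le D$ and $|M|_1\le Cb^{1/q}$.

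\begin{lem}\label{lem:column}
We have
\begin{equation}\label{eq:column}
\begin{gathered}
|\nH\sqrt b|^2\le CD,\qquad\Sigma^q\le C(bD)^{1/2},\\
|\nabla M|_1\le CD^{1/2}b^{\frac{2-q}{2q}},\qquad\int_I|M||\nabla M|\le C(bD)^{1/q}.
\end{gathered}
\end{equation}
If $M\in\E(\delta,T_0)$ satisfies \eqref{eq:bc} with some $\bT$ in place of $\tau$, and $v$ is a weak solution, then on $(\delta,T_0)\times G$,
\begin{equation}\label{eq:entropy}
\dt b-\DH b+\divH\int_Iv\beta(M)+cD\le Cb+\int_I\beta'(M)\cdot\cL_vM-\bT\cdot[\beta'(M)] .
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\nabla\beta(M)|_1\le C(bD)^{1/2}$, which gives the first two estimates. The left-hand sides of the other two are bounded by $D^{1/2}(\int_I\jb M^{2-q})^{1/2}$ and $D^{1/2}(\int_I\jb M^{4-q})^{1/2}$. Since $1<q\le2$, these integrals are at most $Cb^{(2-q)/q}$ and $b\,\Sigma^{4-2q}$, respectively.

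Next, $\beta''(M)\ge q(q-1)\jb M^{q-2}\,\mathrm{Id}$. The chain rule therefore gives
\[
\cL_v\beta(M)+c\jb M^{q-2}|\nabla M|^2\le\beta'(M)\cdot\cL_vM .
\]
Integrating over $I$ yields \eqref{eq:entropy}, because $w(v)$ vanishes at all four endpoints.
\end{proof}

\begin{prop}[Morrey estimate]\label{prop:apriori}
Let $\eps>0$ be smaller than a constant depending only on $q$ and $p_s$, and assume
\begin{equation}\label{eq:data}
\sup_{0<r\le R}\fm_r\Big(\int_I\jb{v_0}^q\Big)\le\eps .
\end{equation}
Then for every weak solution $v$ there is $T_0>0$ such that $\sup_{t,r}\fm_r\big(\int_I\jb{m(t)}^q\big)\le C\eps$.
\end{prop}

\begin{proof}
Define $b,D,\Sigma$ by \eqref{eq:bD} with $M=m$. Then \eqref{eq:entropy} holds with $\bT=\tau$.

\stp1{The interface}
We have $\tau=p_s|[v]|([m]+[P])$, and $[m]\cdot[\beta'(m)]\ge0$ by convexity. Hence
\[
-\tau\cdot[\beta'(m)]\le C|P|(\Sigma+|P|)\Sigma^{q-1}\le C|P|(bD)^{1/2}+C|P|^{q+1}.
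\]
Using \eqref{eq:m} and Young's inequality, we find $c_1>0$ such that
\begin{equation}\label{eq:bW}
\dt b-\DH b+\divH\int_Iv\beta(m)+2c_1D\le Wb+S,
\end{equation}
where $W=C(1+|f|_2+|\nH P|+|P|^2)\in\rL^2((0,T_0)\times G)$ and $S=C|P|^{q+1}$.

\stp2{Turning the potential into a drift}
Choose $\alpha\in(0,1)$ with $\alpha|\nH\sqrt b|^2\le c_1D$. For fixed $t$, put $\mu=C_1\|W(t)\|^2_{\rL^2(G)}\ge1$, where $C_1$ is a large constant. On $G$, the operators
\[
(\mu-\DH)^{-1}:\rL^2\to\rL^\infty,\qquad\nH(\mu-\DH)^{-1}:\rL^2\to\rL^4
\]
have norms at most $C\mu^{-1/2}$ and $C\mu^{-1/4}$. So a Neumann series gives a solution of
\[
\psi=1+\alpha^{-1}(\mu-\DH)^{-1}(W\psi),\qquad1\le\psi\le2 .
\]
The field $\Gamma_0=\nH\log\psi$ satisfies $\|\Gamma_0\|_{\rL^4(G)}^4\le C\|W\|_{\rL^2(G)}^2$ and $\alpha^{-1}W\le\mu-\divH\Gamma_0-|\Gamma_0|^2$. Since $\Gamma_0\cdot\nH b\le|\Gamma_0|^2b+|\nH\sqrt b|^2$, it follows that
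\[
Wb\le\alpha\mu b-\alpha\divH(\Gamma_0b)+c_1D .
\]

\stp3{Conclusion}
Put
\[
A=b^{-1}\int_Im\beta(m),\qquad\Gamma=\alpha\Gamma_0+b^{-1}\int_IP\beta(m).
\]
Then $|A|^{2q}\le\Sigma^{2q}\le CbD$, and \eqref{eq:bW} becomes
\[
\dt b-\DH b+\divH\big((A+\Gamma)b\big)+c\,|A|^{2q}/b\le\alpha\mu b+S .
\]
Moreover, $r^{\gamma+2}\|S\|_{1;t,r}\le C\|P\|_{\rL^4}^{q+1}$. The norms $\|P\|_{\rL^4}$, $\|\Gamma\|_{\rL^4}$ and $\|\mu\|_{\rL^1}$ tend to zero with $T_0$. So for small $T_0$, the function $b\exp(-\alpha\int_0^t\mu)$ lies between $b/2$ and $b$ and satisfies \eqref{eq:scalar} together with the smallness assumptions of Proposition~\ref{prop:comparison}. The regularity assumptions follow from $m\in\rC([0,T_0];\rL^2)\cap\E(\delta,T_0)$.
\end{proof}

\section{Uniqueness and global well-posedness}\label{sec:unique}

Let $\eps>0$ be a small constant, to be fixed in terms of $q$ and $p_s$, and assume $\cN_q(v_0)<\eps$. Since $\jb{v_0}^q\le1+|v_0|^q$, we can choose $R$ such that \eqref{eq:data} holds and
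\[
R^\theta\le\eps,\qquad\text{where }\theta=\frac1{2q'}.
\]
Note that $\theta\le\frac14$ and $\theta<\gamma$. Let $v_1,v_2$ be weak solutions with the same data; we allow $v_1=v_2$. Write $v_i=m_i+P_i$. Choose $T_0\le R^4$ such that Lemma~\ref{lem:P} and Proposition~\ref{prop:apriori} apply to both solutions and $\|f\|_{\rL^2((0,T_0)\times\Omega)}\le1$.

Put $u=v_1-v_2$ and $\cJ h=\int^z(h-\bar h)$. The stream function $\phi=\cJ u$ vanishes at all four endpoints, and
\[
u=\bar u+\dz\phi,\qquad w(u)=-\divH\phi .
\]
For $\lambda\ge1$, define the $\R^4$-valued fields
\[
M=\big(m_1,\lambda(m_1-m_2)\big),\qquad\bP=\big(P_1,\lambda(P_1-P_2)\big),\qquad\bv=M+\bP=(v_1,\lambda u).
\]
Then $\bP=-Q\overline M$. Since $\lambda\ge1$, we have $|m_2|\le2|M|$ and $|v_2|\le2|\bv|$, and likewise for the gradients. Let $b=b_\lambda$, $D=D_\lambda$ and $\Sigma$ be given by \eqref{eq:bD}, and set
\[
a_\lambda(t,r)=\sup_{(t-r^2)_+\le s\le t}\fm_r(b(s))+r^{\gamma+2}\|D\|_{1;t,r},\qquad\omega(t,r)=\min\{1,r/\sqrt t\}^\theta .
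\]
Since $M$ lies in the energy class, $a_\lambda$ is bounded on $\{r\ge r_0\}$ for every $r_0>0$. Also, $b(0)=\int_I\jb{v_0}^q$ does not depend on $\lambda$. We will show that $a_\lambda$ is bounded independently of $\lambda$.

\subsection{Local estimates}
We abbreviate $a=a_\lambda(t,r)$ and $\|\cdot\|_p=\|\cdot\|_{p;t,r}$, and put
\[
\frac1{p_0}=\frac12+\frac{2-q}{2qk},\qquad\Lambda=1+\Big(\frac rR\Big)^{1/q'}\log\frac1R .
\]
Then $\frac32\le p_0\le2$, so $\frac1{p_0}+\frac1k\le1$.

\begin{lem}\label{lem:local}
If $\sup_{t,r}\fm_r(b(t))\le K\le1$, then
\begin{align}
\|b\|_k&\le C(K^{k-1}a)^{\frac1k}\,r^{-\gamma},\label{eq:l1}\\
\|\bP\|_{qk}&\le C\big(a^{\frac1{qk}}+\Lambda\big)\,r^{-1/q'},\label{eq:l2}\\
\big\||\nabla M|_1\big\|_{p_0}+\|\nH\bP\|_{p_0}&\le C\big(a^{\frac1{p_0}}+a^{\frac1{qk}}\big)\,r^{-1-1/q'}.\label{eq:l3}
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{eq:l1} follows from Lemma~\ref{lem:hedberg}, \eqref{eq:column} and $\gamma k=\gamma+2$. It implies $\|\overline M\|_{qk}\le Ca^{1/(qk)}r^{-1/q'}$. By \eqref{eq:column} and H\"older's inequality,
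\[
\big\||\nabla M|_1\big\|_{p_0}\le C\|D\|_1^{1/2}\|b\|_k^{\frac{2-q}{2q}}\le Ca^{1/p_0}r^{-1-1/q'} .
\]
To estimate $\bP$ on $B_r(x)$, take a standard cut-off $\chi$ which equals $1$ on $B_{2r}(x)$ and is supported in $B_{3r}(x)$. As $Q$ is bounded on $\rL^{qk}(G)$ and $\rL^{p_0}(G)$ and commutes with $\nH$, the part $Q(\chi\overline M)$ obeys \eqref{eq:l2} and \eqref{eq:l3}.

Off the diagonal, the kernel of $Q$ and its gradient are $O(|x|^{-2})$ and $O(|x|^{-3})$. The mean of $|\overline M|$ over a disc of radius $\rho$ is at most $C\min\{\rho,R\}^{-1/q'}$. Summing over $\rho=2^ir\le1$, we find on $B_r(x)$ that
\[
|Q((1-\chi)\overline M)|\le C\Lambda r^{-1/q'} .
\]
For the gradient we cover by discs of radius $r$ and obtain
\[
|\nH Q((1-\chi)\overline M)|\le Cr^{-3}\sup_{x'}\int_{B_r(x')}|\overline M|\le Cr^{-1-1/q'}\min\{1,a\}^{1/q}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:improve}
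There are $K_0\in(0,1)$ and $C_0\ge1$, depending only on $q$ and $p_s$, such that the following holds. If $\eps\le K_0$, $\sup_{t,r}\fm_r(b(t))\le K_0$ and $\lambda\|\phi\|_{\rL^\infty((0,T_0)\times\Omega)}\le K_0$, then
\[
a_\lambda(t,r)\le C_0\,\eps\,\omega(t,r)\qquad\text{for all }t,r .
\]
\end{prop}

\begin{proof}
\stp1{The inequality for $b$}
We use the identities $\cL_{v_1}m_2=\cL_{v_2}m_2+u\cdot\nH m_2+w(u)\dz m_2$ and
\[
u\cdot\nH m_2+w(u)\dz m_2=\bar u\cdot\nH m_2+\dz(\phi\cdot\nH m_2)-\divH(\phi\,\dz m_2).
\]
Together with \eqref{eq:m}, they give
\begin{gather*}
\cL_{v_1}M=\big(0,\ \lambda\divH(\phi\,\dz m_2)-\lambda\dz(\phi\cdot\nH m_2)\big)+\mathcal R,\\
|\mathcal R|\le|f|+C|\nH\bP||M|+C\big(b^{1/q}+|\bP|\big)|\nabla M| .
\end{gather*}
Insert this into \eqref{eq:entropy}, and move the outer derivatives in the terms containing $\phi$ onto $\beta'(M)$. No boundary terms arise, since $\phi$ vanishes at the endpoints. As $|\beta''(M)|\le C\jb M^{q-2}$, the result is a term bounded by $CK_0D$, which we absorb, and the horizontal divergence of a field bounded by $CK_0(bD)^{1/2}$. Next,
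\[
\int_I|\beta'(M)||\mathcal R|\le C\Big(|f|_2b^{1/q'}+|\nH\bP|b+\big(b^{1/q}+|\bP|\big)(bD)^{1/2}\Big).
\]
The stress of $M$ is $\bT=(\tau_1,\lambda(\tau_1-\tau_2))$, and $|\bT|\le C|[\bv]|^2$. By \eqref{eq:column},
\[
|\bT\cdot[\beta'(M)]|\le C\big(\Sigma^{q+1}+|\bP|^{q+1}\big)\le C(bD)^{\frac{q+1}{2q}}+C|\bP|^{q+1}.
\]
We now apply Young's inequality, noting that $\frac{q+1}{2q}<1$ and $b\le b^{1+2/q}\le b^k$. This yields
\[
\dt b-\DH b+\divH J+cD\le S,
\]
where
\begin{align*}
|J|&\le C\Big(b\,(bD)^{\frac1{2q}}+K_0(bD)^{1/2}+|\bP|b\Big),\\
S&=C\Big(b^k+|f|_2b^{1/q'}+|\nH\bP|b+|\bP|^2b+|\bP|^{q+1}\Big).
\end{align*}

\stp2{Estimates of $J$ and $S$}
We have $b(bD)^{1/(2q)}=b^{1/2}D^{1/(2q)}(b^k)^{1/(2q')}$. So H\"older's inequality and \eqref{eq:l1} give
\begin{gather*}
r^{\gamma+1}\big\|b(bD)^{\frac1{2q}}\big\|_1\le CK_0^{1/q}a,\qquad r^{\gamma+1}\big\|(bD)^{1/2}\big\|_1\le Ca,\\
r^{\gamma+2}\|b^k\|_1\le CK_0^{k-1}a .
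\end{gather*}
The remaining terms carry a positive power of $r$. By Lemma~\ref{lem:local} and $\||f|_2\|_2\le r^{-2}$,
\begin{align*}
r^{\gamma+1}\big\||\bP|b\big\|_1+r^{\gamma+2}\big\||\nH\bP|b\big\|_1&\le C\Lambda r^{1/q}(1+a),\\
r^{\gamma+2}\big\||\bP|^2b+|\bP|^{q+1}\big\|_1&\le C\big((\Lambda r^{1/q})^2+(\Lambda r^{1/q})^{q+1}\big)(1+a),\\
r^{\gamma+2}\big\||f|_2b^{1/q'}\big\|_1&\le Cr^{1/q'}(1+a).
\end{align*}
Here the powers of $1+a$ add up to at most one, because $\frac1{p_0}+\frac1k\le1$, $\frac2{qk}+\frac1k\le1$ and $q+1\le qk$. Since $\Lambda\le1+\log(1/r)$, we have $\Lambda r^{1/q}\le Cr^\theta$. Also $r^\theta\le R^\theta\omega\le\eps\omega$. Thus the quantity $\sigma$ of Lemma~\ref{lem:heat} satisfies
\[
\sigma(t,r)\le CK_0^{1/q}a_\lambda(t,r)+C\eps\,\omega(t,r).
\]

\stp3{Absorption}
Fix $t$ and $r_0>0$, and let $a^*=\sup_{r_0\le r\le R}a_\lambda(t,r)/\omega(t,r)<\infty$. We have $\omega(t,2^ir)\le2^{i\theta}\omega(t,r)$ and $\theta<\gamma$. So \eqref{eq:heat1} gives $a^*\le C\eps+CK_0^{1/q}a^*$. Choose $K_0$ small and let $r_0\to0$.
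\end{proof}

\subsection{A maximum principle for the stream function}

\begin{prop}\label{prop:max}
There is $K_1\in(0,1)$, depending only on $q$ and $p_s$, such that if $\eps\le K\le K_1$ and $a_\lambda\le K\omega$, then
\[
\lambda\|\phi\|_{\rL^\infty((0,T_0)\times\Omega)}\le CK^{\frac1{2qk}} .
\]
\end{prop}

\begin{proof}
\stp1{The equation for $\phi$}
Write the transport term in \eqref{eq:CAO} as $\divH(v\otimes v)+\dz(w(v)v)$, and apply $\cJ$ to the difference of the two equations. This removes the pressure. We have $\cJ\dz(w(v)v)=w(v)v$ and
\[
w(v_1)v_1-w(v_2)v_2=w(v_1)(\dz\phi+\bar u)-v_2\divH\phi .
\]
Moreover, $\cJ\dz(\nu\dz u)=\nu\dz^2\phi+\vartheta(\tau_1-\tau_2)$, where $\vartheta$ is affine in each layer and $|\vartheta|\le1$. Therefore
\begin{align*}
\cL_{v_1}\phi={}&v_1\cdot\nH\phi+v_2\divH\phi-\nu'\dz\phi-w(v_1)\bar u\\
&-\cJ\divH(v_1\otimes v_1-v_2\otimes v_2)+\vartheta(\tau_1-\tau_2).
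\end{align*}
Hence $\Phi=\lambda\phi$ satisfies
\begin{equation}\label{eq:Phi}
|\cL_{v_1}\Phi|\le C\big(\cF^{1/2}|\nabla\Phi|+\cF\big),\qquad\cF:=1+|\bv|_\infty^2+\int_I|\bv||\nabla\bv|+|\bv|_1|\nabla\bv|_1 .
\end{equation}

\stp2{The heat potential of $\cF$}
By \eqref{eq:column},
\[
\cF\le C\Big((bD)^{1/q}+\big(b^{1/q}+|\bP|\big)\big(|\nabla M|_1+|\nH\bP|\big)+|\bP|^2\Big).
\]
Let $r\le\sqrt t\le R^2$, so that $\Lambda\le C$ and $a\le1$. Since $1/\gamma\le k$, estimate \eqref{eq:l1} gives
\[
\|(bD)^{1/q}\|_1\le C\|D\|_1^{1/q}\|b\|_k^{1/q}\le Ca^{1/q}r^{-2}.
\]
By Lemma~\ref{lem:local}, the $\|\cdot\|_1$-norms of the other two terms are at most $Ca^{1/(qk)}r^{-1-2/q'}$ and $Cr^{-2/q'}$. As $q\le2$, we have $2/q'\le1$, and so
\[
r^2\|\cF\|_{1;t,r}\le C(K\omega)^{\frac1{qk}}+Cr .
\]
Let $h(t)=\int_0^t\mathrm e^{(t-s)\DH}\cF(s)\dd s$. Using \eqref{eq:gauss} and summing over $r=2^{-i}\sqrt t$, $i\ge0$, we find
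\[
0\le h\le\eta:=CK^{\frac1{qk}} .
\]
For $\delta>0$ we have $\cF\in\rL^2((\delta,T_0)\times G)$. So $h$, like $\Phi$, belongs to $\E(\delta,T_0)$ for all $\delta>0$.

\stp3{A subsolution}
Assume $\eta\le1$, and put
\[
y=|\Phi|^2+\eta,\qquad H=\eta+h,\qquad\xi=\frac{|\nH h|}H,\qquad\Theta=H^{-1/4}y .
\]
From \eqref{eq:Phi} and $|\Phi|\le\eta^{-1/2}y$, we get
\[
\cL_{v_1}y\le-|\nH\Phi|^2+C\eta^{-1/2}\cF y .
\]
Also, $\cL_{v_1}h=\cF+v_1\cdot\nH h$, $|v_1|\le\cF^{1/2}$ and $H\le2\eta$. The product rule therefore gives
\begin{align*}
H^{1/4}\cL_{v_1}\Theta\le{}&-|\nH\Phi|^2+\Big(C\eta^{-1/2}-\frac1{8\eta}\Big)\cF y\\
&+\frac14\cF^{1/2}\xi y-\frac5{16}\xi^2y+\xi|\Phi||\nH\Phi| .
\end{align*}
Now $\xi|\Phi||\nH\Phi|\le|\nH\Phi|^2+\frac14\xi^2y$ and $\frac14\cF^{1/2}\xi\le\frac1{16}\xi^2+\cF$. Hence $\cL_{v_1}\Theta\le0$ if $K_1$ is small.

On $\partial\Omega$ we have $\Phi=0$, so $\Theta\le\eta^{3/4}$ there. Away from $t=0$, $\Theta$ belongs to $\rL^2_t\rH^1$, and $\dt\Theta$ and $\nabla^2\Theta$ are integrable. We may thus test with $\Psi_\kappa'(\Theta-\eta^{3/4})$, where $\Psi_\kappa$ is as in the proof of Proposition~\ref{prop:comparison}. The drift is divergence free and drops out. Letting $\kappa\to0$, we obtain for $0<\delta<t$ that
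\[
\int_\Omega\big(\Theta(t)-\eta^{3/4}\big)_+\le\int_\Omega\big(\Theta(\delta)-\eta^{3/4}\big)_+\le\eta^{-1/4}\|\Phi(\delta)\|_{\rL^2}^2 .
\]
The right-hand side tends to zero with $\delta$, since $u\in\rC([0,T];\rL^2)$ and $u(0)=0$. Hence $\Theta\le\eta^{3/4}$, which gives $y\le2\eta$ and $|\Phi|^2\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Consider first the pairs $(v_1,v_1)$ and $(v_2,v_2)$. For these, $\phi=0$ and $M=(m_i,0)$. By Proposition~\ref{prop:apriori}, Proposition~\ref{prop:improve} applies if $\eps$ is small. So the corresponding quantities $a^{(1)},a^{(2)}$ are bounded by $C_0\eps\omega$.

Now consider the pair $(v_1,v_2)$. For $\lambda=1$ we have $c\jb{m_i}\le\jb M\le C(\jb{m_1}+\jb{m_2})$. Since $q\le2$, it follows that
\[
a_1\le C\big(a^{(1)}+a^{(2)}\big)\le C_2\eps\omega,
\]
where we may take $C_2\ge4C_0$. For the same reason, $b_{2\lambda}\le4b_\lambda$ and $D_{2\lambda}\le4D_\lambda$, so $a_{2\lambda}\le4a_\lambda$.

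Fix $\eps=\eps_q$ so small that, in addition, $C_2\eps\le\min\{K_0,K_1\}$ and the bound of Proposition~\ref{prop:max} with $K=C_2\eps$ is at most $K_0$. Then Propositions~\ref{prop:max} and \ref{prop:improve} give
\[
a_\lambda\le C_2\eps\omega\ \Longrightarrow\ \lambda\|\phi\|_{\rL^\infty}\le K_0\ \Longrightarrow\ a_\lambda\le C_0\eps\omega\ \Longrightarrow\ a_{2\lambda}\le C_2\eps\omega .
\]
By induction, $a_\lambda\le C_2\eps$ for $\lambda=1,2,4,\dots$. In particular,
\[
\lambda^q\int_{B_R(x)}\int_I|m_1(t)-m_2(t)|^q\le C_2\eps R^{2-\gamma}
\]
for all these $\lambda$, all $x$ and all $t\le T_0$. Hence $m_1=m_2$, and $v_i=m_i-Q\bar m_i$ gives $v_1=v_2$ on $[0,T_0]$. Proposition~\ref{prop:energy} extends this equality to $[0,T]$. Continuous dependence follows from uniqueness and Lemma~\ref{lem:compact}.
\end{proof}

\section{Admissible data and sharpness}\label{sec:data}

\begin{proof}[Proof of Corollary~\ref{cor:data}]
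If $4\le p<\infty$ and $\frac2p+\frac1q=1$, then $1<q\le2$ and
\[
\int_{B_r(x)}F^q\le Cr^{2-2q/p}\|F\|_{\rL^{p,\infty}}^q=Cr^{3-q}\|F\|^q_{\rL^{p,\infty}}
\]
for $F\ge0$ on $G$. Bounded functions do not contribute to the limit in \eqref{eq:N}. Thus
\[
\cN_q(v_0)\le C\operatorname{dist}_{\rL^{p,\infty}}(|v_0|_q,\rL^\infty)^q .
\]
This distance is zero if $|v_0|_q\in\rL^{p,s}$ with $s<\infty$, which proves (ii).

Since $\Omega$ has finite measure, every space in \eqref{eq:range} embeds into one with $4\le p<\infty$ and $\frac2p+\frac1q=1$. For $2\le\ell\le4$, the horizontal Sobolev embedding and Minkowski's inequality give
\[
\rH^{2/\ell-1/2,\ell}(\Omega)\subset\rL^\ell_z\rL^4_\rH\subset\rL^2_z\rL^4_\rH\subset\rL^4_\rH\rL^2_z .
\]
The case $\ell=2$ completes (i). The Besov space in (iii) embeds into $\rH^{1/2}$ if $\ell\le2$, into $\rH^{2/\ell-1/2,\ell}$ if $2\le\ell\le4$, and into $\rL^4$ if $\ell\ge4$. In case (iv),
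\[
r^{-1}\int_{B_r(x)}\int_I|v_0|^2\le4\sum_{i=1}^2\int_{x_i-r}^{x_i+r}\int_IF_i^2,
\]
which tends to zero uniformly in $x$. So $\cN_2(v_0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
The proofs above remain valid when the atmosphere and all interface terms are deleted. Theorem~\ref{thm:H1} is then replaced by its counterpart for a single unforced layer with stress-free walls, see \cite{CT,LT}.

The channel in \cite{LLTW2} is a dilation of $G\times I^{\mathrm o}$. Theorems~1.1 and 1.3 there each provide an initial value with a continuum of Leray--Hopf solutions, pairwise distinct at every positive time.

The datum of \cite[Theorem~1.3]{LLTW2} is given by formula (1.9) of that paper as a sum $\sum_{i\ge0}V_i$. With $r_i=8^{-i}r_0$, each $V_i$ is bounded by $C/r_i$ and is supported within distance $Cr_i$ of two wall points lying above $x=0$. Thus $|v_0|\le C/d$, where $d$ is the distance to these points. For $1<q\le2$, this gives $|v_0|_q^q\le C|x|^{1-q}$ and hence $\cN_q(v_0)<\infty$. This proves (i).

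The datum of \cite[Theorem~1.1]{LLTW2} satisfies $|v_0|_\infty\in\rL^{4,\infty}(G)$. For $2<q<4$, the expression in \eqref{eq:N} is therefore $O(r^{q/2-1})$, which proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} D.~R.~Adams, \emph{A note on Riesz potentials}, Duke Math. J. 42 (1975), 765--778.

\bibitem{Bin} T.~Binz, \emph{Long-term behaviour of the CAO-system: Optimal polynomial $H^1$-convergence to degenerate equilibria}, arXiv:2609.08664.

\bibitem{BBHZ} T.~Binz, F.~Brandt, M.~Hieber, T.~Z\"ochling, \emph{Global strong well-posedness of the CAO-problem introduced by Lions, Temam and Wang}, arXiv:2505.11952.

\bibitem{BI} T.~Binz, Y.~Iida, \emph{Uniqueness of weak solutions to the primitive equations in some anisotropic spaces}, arXiv:2309.03443.

\bibitem{BT} Z.~Bradshaw, T.-P.~Tsai, \emph{Global existence, regularity, and uniqueness of infinite energy solutions to the Navier--Stokes equations}, arXiv:1907.00256.

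\bibitem{CT} C.~Cao, E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007), 245--267.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{GGHHK} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein, T.~Kashiwabara, \emph{The primitive equations in the scaling invariant space $L^\infty(L^1)$}, arXiv:1710.04434.

\bibitem{Hed} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{Jia} H.~Jia, \emph{Uniqueness of solutions to Navier Stokes equation with small initial data in $L^{3,\infty}(R^3)$}, arXiv:1409.8382.

\bibitem{Ju} N.~Ju, \emph{On $H^2$ solutions and $z$-weak solutions of the 3D primitive equations}, Indiana Univ. Math. J. 66 (2017), 973--996.

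\bibitem{Kru} S.~N.~Kru\v{z}kov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb. 10 (1970), 217--243.

\bibitem{KPRZ} I.~Kukavica, Y.~Pei, W.~Rusin, M.~Ziane, \emph{Primitive equations with continuous initial data}, Nonlinearity 27 (2014), 1135--1155.

\bibitem{LR} P.~G.~Lemari\'e-Rieusset, \emph{The Navier--Stokes equations in the critical Morrey--Campanato space}, Rev. Mat. Iberoam. 23 (2007), 897--930.

\bibitem{LLTW1} J.~Li, L.~Liu, E.~S.~Titi, D.~Wang, \emph{Uniqueness of Leray--Hopf weak solutions to the two-dimensional viscous primitive equations}, arXiv:2610.11339.

\bibitem{LLTW2} J.~Li, L.~Liu, E.~S.~Titi, D.~Wang, \emph{The sharp integrability threshold for the three-dimensional viscous primitive equations. Part I: Non-uniqueness of Leray--Hopf weak solutions}, arXiv:2612.48869.

\bibitem{LT} J.~Li, E.~S.~Titi, \emph{Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data}, SIAM J. Math. Anal. 49 (2017), 1--28.

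\bibitem{LiaoTan} M.~Liao, Z.~Tan, \emph{Nonuniqueness of Leray--Hopf weak solutions to the three-dimensional viscous primitive equations}, arXiv:2612.43105.

\bibitem{LTW93} J.-L.~Lions, R.~Temam, S.~Wang, \emph{Models for the coupled atmosphere and ocean (CAO I, II)}, Comput. Mech. Adv. 1 (1993).

\bibitem{LTW95} J.-L.~Lions, R.~Temam, S.~Wang, \emph{Mathematical theory for the coupled atmosphere-ocean models (CAO III)}, J. Math. Pures Appl. 74 (1995), 105--163.

\bibitem{Ose} V.~I.~Oseledets, \emph{On a new way of writing the Navier--Stokes equation. The Hamiltonian formalism}, Russian Math. Surveys 44 (1989), 210--211.

\bibitem{Zoe} T.~Z\"ochling, \emph{The compressible-incompressible CAO problem introduced by Lions, Temam and Wang}, arXiv:2611.25772.

\end{thebibliography}

\end{document}
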